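\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Simplicial volume and square-integrable forms]
{Simplicial Volume and Square-Integrable Forms on Closed K\"ahler Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every Riemannian metric \(g\) on a closed K\"ahler
surface \(M\) satisfies
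\[
  \lVert M\rVert\leq\int_M(\Sc_g^-)^2\,d\vol_g .
\]
Min, Zheng, and Zhu obtained this inequality with an extra factor \(27/2\).
Their twisted K\"ahler--Einstein metrics are replaced here by a single
square-integrable holomorphic \(2\)-form on the universal cover.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{simplicial volume} \(\lVert M\rVert\) of a closed oriented
\(n\)-manifold is the infimum of \(\sum_i|a_i|\) over the real singular cycles
\(\sum_i a_i\sigma_i\) that represent \([M]\). For a Riemannian metric \(g\),
put \(\Sc_g^-:=\max\{-\Sc_g,0\}\). Gromov asked whether a constant depending
only on \(n\) times \(\int_M(\Sc_g^-)^{n/2}\,d\vol_g\) always bounds
\(\lVert M\rVert\) (see \cite[Conjecture~3.A]{Gro86}).

Min, Zheng, and Zhu answered this for closed K\"ahler surfaces, with the
constant \(27/2\) (see \cite[Theorem~1.2]{MZZ}). Their proof combines the
Aubin--Yau theorem, Gromov's Ricci-curvature inequality, the collapsing
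metrics of Paternain and Petean \cite{PP}, and LeBrun's computation of the
Yamabe invariant. A later preprint of OpenAI treats all manifolds of
dimension at least three by a much longer argument, and states no numerical
constant (see \cite[Theorem~1.1]{OAI}). We use no result of \cite{MZZ} or
\cite{OAI}.

\begin{theorem}
\label{thm:main}
For every closed K\"ahler surface \(M\) and every Riemannian metric \(g\) on
\(M\),
\begin{equation}
\label{eq:main}
  \lVert M\rVert\leq\int_M(\Sc_g^-)^2\,d\vol_g .
\end{equation}
Consequently, \(\Sc_g\geq-\lambda^2\) implies
\(\lVert M\rVert\leq\lambda^4\vol_g(M)\).
\end{theorem}

This contains \cite[Theorem~1.2]{MZZ}, with \(1\) in place of \(27/2\).

\subsection*{Outline of the proof}

If \(M\) is not of general type, an amenable open cover shows that
\(\lVert M\rVert=0\). Otherwise, let \(S\) be the minimal model. We prove
\begin{equation}
\label{eq:outline}
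  \lVert M\rVert=\lVert S\rVert\leq32\pi^2c_1^2(S)
  \leq\int_M(\Sc_g^-)^2\,d\vol_g .
\end{equation}
The last inequality is LeBrun's Seiberg--Witten estimate. The new step is the
proof of the middle one. Atiyah's index theorem gives a square-integrable
holomorphic \(2\)-form \(s\neq0\) on the universal cover. Its translates
\(s_\gamma\) under the deck group define a partition of unity
\[
  p_\gamma=\frac{|s_\gamma|^2}{\sum_\delta|s_\delta|^2},
\]
once their common zeros are removed by blowing up. By Stokes' theorem, the
derivatives of the \(p_\gamma\) control simplicial volume. By Cauchy--Schwarz,
these derivatives are controlled by the curvature form
\(i\partial\bar\partial\log\sum_\gamma|s_\gamma|^2\). The integral of the square
of that form is an intersection number, and is at most \(4\pi^2c_1^2(S)\).

Thus no Monge--Amp\`ere equation, volume comparison, collapsing construction,
or Yamabe minimizer is needed. We quote Gromov's mapping and vanishing
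theorems, standard facts on complex surfaces, the existence of Seiberg--Witten
solutions, and Atiyah's theorem. The mapping theorem, the classification of
surfaces, and the Seiberg--Witten solutions already lie behind the results
quoted in \cite{MZZ}.

Several of the ideas are classical. Lemma~\ref{lem:partition} is a version of
Gromov's smoothing inequality \cite[Section~2.4]{Gro82}, developed by Besson,
Courtois, and Gallot \cite{BCG}. The differential form in its proof also
appears in \cite[Section~2.2]{OAI}. The curvature form above is the pullback
of the Fubini--Study form by a map to projective Hilbert space, as in
Kobayashi's description of the Bergman metric \cite{Kob}. Producing
holomorphic forms on a cover from Atiyah's theorem is a familiar device (see
\cite{Gro91,Eys}). Comparing simplicial and canonical volume was proposed in
\cite{CXZ}, and the first and last steps of \eqref{eq:outline} are shared
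with \cite{MZZ}.

\section{Partitions of unity and nef line bundles}
\label{sec:tools}

Manifolds are assumed connected. We write \(\wt X\) for the universal cover of
\(X\) and \(\Gamma\) for its deck group.

\subsection{Equivariant partitions of unity}

Let \(X\) be a closed oriented \(n\)-manifold, \(n\geq2\). Give
\(\ell^1(\Gamma^{k+1})\) the diagonal \(\Gamma\)-action and the boundary
\(\partial=\sum_j(-1)^j\partial_j\), where \(\partial_j\) sums over the \(j\)-th
variable. A \emph{bounded cocycle} is a bounded \(\Gamma\)-invariant function
\(c\) on \(\Gamma^{n+1}\) that annihilates boundaries. Choose an equivariant
map of sets \(\wt X\to\Gamma\). Applying it to the vertices of each singular
simplex gives an equivariant chain map
\(V:C_*(\wt X;\mathbb R)\to\ell^1(\Gamma^{*+1})\), and \(c\circ V\) descends to
a cocycle on \(X\). We use two theorems of Gromov (see
\cite[Sections~1.1 and~3.1]{Gro82} and \cite{Fri}).

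\begin{enumerate}[label=\textup{(G\arabic*)}]
\item \emph{Mapping theorem, in dual form.} The number \(\lVert X\rVert\) is
the supremum of \(\langle c\circ V,[X]\rangle\) over bounded cocycles \(c\) with
\(|c|\leq1\).
\item \emph{Vanishing theorem.} If \(X\) is covered by connected open sets
with amenable fundamental groups, and no point lies in more than \(n\) of
them, then \(\lVert X\rVert=0\).
\end{enumerate}
Blowing down a complex surface is a degree-one map that induces an
isomorphism of fundamental groups. By (G1), it preserves simplicial volume.

\begin{lemma}
\label{lem:partition}
Let \(p_\gamma\geq0\), \(\gamma\in\Gamma\), be smooth functions on \(\wt X\)
with \(p_{\gamma\delta}(\gamma x)=p_\delta(x)\) and \(\sum_\gamma p_\gamma=1\).
Suppose that \(\sum_\gamma|dp_\gamma|\) converges locally uniformly. Then, for
every Riemannian metric \(h\) on \(X\),
\begin{equation}
\label{eq:partition}
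  \lVert X\rVert\leq\int_X\Bigl(\sum_\gamma|dp_\gamma|_h\Bigr)^n\,d\vol_h .
\end{equation}
\end{lemma}

\begin{proof}
We work with smooth singular chains. For a \(k\)-simplex \(\sigma\) in
\(\wt X\), define \(T\sigma\in\ell^1(\Gamma^{k+1})\) by
\[
  (T\sigma)(\gamma_0,\dots,\gamma_k)
  :=\int_\sigma p_{\gamma_0}\,dp_{\gamma_1}\wedge\dots\wedge dp_{\gamma_k}.
\]
Since \(\sum_\gamma dp_\gamma=0\), we have \(\partial_jT\sigma=0\) for
\(j\geq1\). Since \(\sum_\gamma p_\gamma=1\), Stokes' theorem gives
\(\partial_0T\sigma=T\partial\sigma\). Hence \(T\) is an equivariant chain map.
Like \(V\), it sends each point to an element of total mass one.

The modules \(C_k(\wt X;\mathbb R)\) are free over \(\mathbb R\Gamma\). The
augmented complex \(\ell^1(\Gamma^{*+1})\to\mathbb R\) is exact, because
\((\gamma_0,\dots,\gamma_k)\mapsto(1,\gamma_0,\dots,\gamma_k)\) contracts it.
By the comparison lemma of homological algebra, \(T\) and \(V\) are
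equivariantly chain homotopic. For a bounded cocycle \(c\) with \(|c|\leq1\),
we therefore have
\[
  \langle c\circ V,[X]\rangle=\langle c\circ T,[X]\rangle
  =\int_X\sum_{\gamma_0,\dots,\gamma_n}c(\gamma_0,\dots,\gamma_n)\,
  p_{\gamma_0}\,dp_{\gamma_1}\wedge\dots\wedge dp_{\gamma_n}.
\]
The integrand has norm at most \((\sum_\gamma|dp_\gamma|_h)^n\), so (G1) gives
\eqref{eq:partition}.
\end{proof}

\subsection{Holomorphic sections on the universal cover}

Let \(L\) be a holomorphic line bundle on a closed complex surface \(X\), and
write \(L^2:=\int_Xc_1(L)^2\). The group \(\Gamma\) acts on the pullback
\(\wt L\to\wt X\), and \(t_\gamma\) denotes the translate of a section \(t\) by
\(\gamma\). Norms of sections are taken in metrics pulled back from \(X\).

\begin{lemma}
\label{lem:free}
Let \(t\) be a holomorphic section of \(\wt L\). Suppose that the \(t_\gamma\)
have no common zero and that \(\sum_\gamma|t_\gamma|^2\) converges locally
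uniformly. Then \(c_1(L)\) contains a smooth semipositive \((1,1)\)-form, and
\[
  \lVert X\rVert\leq32\pi^2L^2 .
\]
\end{lemma}

\begin{proof}
In a local holomorphic frame, the \(t_\gamma\) are the components of a nowhere
vanishing holomorphic map \(f=(f_\gamma)\) to \(\ell^2(\Gamma)\). Set
\[
  p_\gamma:=\frac{|f_\gamma|^2}{\lVert f\rVert^2},
  \qquad
  \omega:=i\partial\bar\partial\log\lVert f\rVert^2 .
\]
Neither depends on the frame. By the Cauchy estimates,
\(\sum_\gamma|df_\gamma|^2\) converges locally uniformly, so the \(p_\gamma\)
satisfy the hypotheses of Lemma~\ref{lem:partition}. The form \(\omega\) is
the curvature of the \(\Gamma\)-invariant metric
\(|\cdot|^2/\sum_\gamma|t_\gamma|^2\) on \(\wt L\). It therefore descends to
\(X\) and represents \(2\pi c_1(L)\).

Fix \(x\in\wt X\). Dividing \(f\) by the holomorphic function
\(\langle f,f(x)\rangle/\lVert f(x)\rVert\) is a change of frame near \(x\). It
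arranges that \(\lVert f(x)\rVert=1\) and that \(df(x)\) takes values orthogonal
to \(f(x)\). Then \(d\lVert f\rVert^2=0\) at \(x\), and at that point
\begin{equation}
\label{eq:normal}
  \partial p_\gamma=\bar f_\gamma\,df_\gamma,
  \qquad
  \omega=i\sum_\gamma df_\gamma\wedge d\bar f_\gamma\geq0 .
\end{equation}

Choose a positive \((1,1)\)-form \(\omega_0\) on \(X\). For \(\eps>0\), put
\(\omega_\eps:=\omega+\eps\omega_0\) and \(h:=\omega_\eps(\cdot,J\cdot)\), so
that \(d\vol_h=\omega_\eps^2/2\). Take coordinates with
\(\omega_\eps=i\sum_jdz^j\wedge d\bar z^j\) at \(x\). A real function \(u\) then
satisfies \(|du|_h^2=2\sum_j|\partial u/\partial z^j|^2\) at \(x\). By
\eqref{eq:normal} and Cauchy--Schwarz,
\[
  \Bigl(\sum_\gamma|dp_\gamma|_h\Bigr)^2
  \leq2\Bigl(\sum_\gamma|f_\gamma|^2\Bigr)
   \Bigl(\sum_{\gamma,j}\Bigl|\frac{\partial f_\gamma}{\partial z^j}\Bigr|^2\Bigr)
  =2\tr_{\omega_\eps}\omega\leq4,
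\]
where the last step uses \(\omega\leq\omega_\eps\). Lemma~\ref{lem:partition}
gives \(\lVert X\rVert\leq16\vol_h(X)=8\int_X\omega_\eps^2\). As
\(\eps\to0\), the right-hand side tends to \(8(2\pi)^2L^2\).
\end{proof}

Common zeros do no harm when the bundle is \emph{nef}, that is, when it has
nonnegative degree on every curve. To remove them we use two standard facts.
Any family of holomorphic functions generates a coherent ideal sheaf (see
\cite[Chapter~5, \S6]{GR}). A nonzero coherent ideal sheaf on a smooth
projective surface becomes locally principal after finitely many blow-ups at
points (see \cite[Chapter~1]{Kol}).

\begin{proposition}
\label{prop:nef}
Let \(N\) be a nef line bundle on a smooth projective surface \(S\). If
\(\wt N\) has a square-integrable holomorphic section \(s\neq0\), then
\[
  \lVert S\rVert\leq32\pi^2N^2 .
\]
\end{proposition}

\begin{proof}
For compact \(Q\subset\wt S\), the translates of \(Q\) have bounded overlap, so
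\(\sum_\gamma\int_Q|s_\gamma|^2<\infty\). By the mean value inequality,
\(\sum_\gamma|s_\gamma|^2\) converges locally uniformly.

The local coefficients of the \(s_\gamma\) generate a \(\Gamma\)-invariant
coherent ideal sheaf, which descends to a nonzero ideal sheaf \(\mathcal I\)
on \(S\). Choose a composition of blow-ups \(\mu:X\to S\) such that
\(\mathcal I\cdot\Ocal_X=\Ocal_X(-E)\) for a divisor \(E\geq0\). The surface
\(X\) also has fundamental group \(\Gamma\). Let \(e\) be the lift to \(\wt X\)
of the section of \(\Ocal_X(E)\) that defines \(E\), and set
\[
  L:=\mu^*N\otimes\Ocal_X(-E),\qquad t:=\mu^*s/e .
\]
By the choice of \(E\), the sections \(t_\gamma=\mu^*s_\gamma/e\) of \(\wt L\)
are holomorphic and have no common zero.

The series \(\sum_\gamma|t_\gamma|^2\) converges locally uniformly where
\(e\neq0\). Each zero of \(e\) is the center of a coordinate bidisk
\(\{|z|\leq1,\ |w|\leq1\}\) with \(e\neq0\) on \(\{|z|=1,\ |w|\leq1\}\). In a
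holomorphic frame, finite sums of the \(|t_\gamma|^2\) are subharmonic in
\(z\). By the maximum principle, the series converges uniformly on the bidisk.

Lemma~\ref{lem:free} now gives
\(\lVert S\rVert=\lVert X\rVert\leq32\pi^2L^2\), and shows that \(L\) is nef.
Since \(\mu^*N\) is nef as well,
\[
  N^2-L^2=\mu^*N\cdot E+L\cdot E\geq0 .\qedhere
\]
\end{proof}

\section{Closed K\"ahler surfaces}
\label{sec:surfaces}

\subsection{Simplicial volume and canonical volume}

Let \(S\) be a minimal closed K\"ahler surface. We need the following parts of
the Enriques--Kodaira classification (see \cite[Chapters~VI--VII]{BHPV} and
\cite[Theorem~X.4]{Bea}).
\begin{itemize}
\item If \(S\) is not of general type, then either \(\pi_1(S)\) is abelian
(\(\CP^2\), K3 and Enriques surfaces, tori), or \(S\) maps holomorphically onto
a smooth curve with general fiber a sphere or a torus (ruled, bielliptic, and
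properly elliptic surfaces).
\item If \(S\) is of general type, then \(S\) is projective, \(K_S\) is nef,
\(c_1^2(S)=K_S^2>0\), and \(\chi(\Ocal_S)>0\).
\end{itemize}

We also need Atiyah's index theorem for coverings \cite{Ati}. Lift a K\"ahler
metric to \(\wt S\), and let \(\mathcal H^{0,q}\) be the space of
square-integrable harmonic \((0,q)\)-forms. Atiyah's theorem for the Dolbeault
complex states that
\begin{equation}
\label{eq:atiyah}
  \chi(\Ocal_S)=\dim_\Gamma\mathcal H^{0,0}-\dim_\Gamma\mathcal H^{0,1}
  +\dim_\Gamma\mathcal H^{0,2}.
\end{equation}
Here the von Neumann dimension \(\dim_\Gamma\) is nonnegative, and vanishes
exactly for the zero space.

\begin{proposition}
\label{prop:surfaces}
Let \(S\) be a minimal closed K\"ahler surface.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(S\) is not of general type, then \(\lVert S\rVert=0\).
\item If \(S\) is of general type, then
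\(\lVert S\rVert\leq32\pi^2c_1^2(S)\).
\end{enumerate}
\end{proposition}

\begin{proof}
If \(\Gamma=\pi_1(S)\) is abelian or finite, then \(\lVert S\rVert=0\) by (G2).
Assume that it is neither.

(i) Let \(\pi:S\to B\) be a fibration with general fiber a sphere or a torus.
Triangulate \(B\) so that every critical value is a vertex. Let \(D_v\) be the
open star of the vertex \(v\), and put \(U_v:=\pi^{-1}(D_v)\). The \(U_v\) cover
\(S\), and each point lies in at most three of them. The set
\(U_v\setminus\pi^{-1}(v)\) is a sphere or torus bundle over a punctured disk,
so it is connected with solvable fundamental group. This group surjects onto
\(\pi_1(U_v)\), because \(\pi^{-1}(v)\) has real codimension two. Hence
\(\pi_1(U_v)\) is amenable, and (G2) gives \(\lVert S\rVert=0\).

(ii) On a complete manifold, square-integrable harmonic forms are closed.
Since \(\wt S\) has infinite volume, it follows that \(\mathcal H^{0,0}=0\). As
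\(\chi(\Ocal_S)>0\), equation \eqref{eq:atiyah} forces
\(\mathcal H^{0,2}\neq0\). The conjugate of a nonzero element is a closed
\((2,0)\)-form, hence a square-integrable holomorphic section of \(\wt{K_S}\).
Apply Proposition~\ref{prop:nef} with \(N=K_S\).
\end{proof}

The vanishing in (i) is well known; see \cite{PP} for a proof by collapsing.

\subsection{The scalar-curvature estimate}

Let \(M\) be a surface of general type with minimal model \(S\), and let \(g\)
be any Riemannian metric on \(M\). LeBrun showed that the Seiberg--Witten
equations of \(g\) have a solution \((A,\Phi)\) for some spin\(^c\) structure
whose first Chern class \(a\) satisfies
\begin{equation}
\label{eq:sw-class}
  (a^+)^2\geq c_1^2(S)
\end{equation}
(see \cite{LeB96} and \cite[Section~3]{LeB99}). Here \(a^+\) is the self-dual
part of the \(g\)-harmonic representative, and the case \(b^+=1\) is included.
In the normalization of \cite{LeB99}, every solution satisfies
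\begin{equation}
\label{eq:weitzenbock}
  \int_M\bigl(4|\nabla_A\Phi|^2+\Sc_g|\Phi|^2+|\Phi|^4\bigr)\,d\vol_g=0,
  \qquad
  |\Phi|^4=8|F_A^+|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(S\) be a minimal model of \(M\), so that
\(\lVert M\rVert=\lVert S\rVert\). By Proposition~\ref{prop:surfaces}(i), we may
assume that \(S\) is of general type. Take \((A,\Phi)\) as above. The first
identity in \eqref{eq:weitzenbock} gives
\(\int_M|\Phi|^4\leq\int_M\Sc_g^-|\Phi|^2\), and so
\(\int_M|\Phi|^4\leq\int_M(\Sc_g^-)^2\) by Cauchy--Schwarz. The harmonic part of
\(iF_A^+\) is \(2\pi a^+\). Using \eqref{eq:sw-class} and
Proposition~\ref{prop:surfaces}(ii), we obtain
\[
  \int_M(\Sc_g^-)^2\,d\vol_g
  \geq8\int_M|F_A^+|^2\,d\vol_g
  \geq32\pi^2(a^+)^2
  \geq32\pi^2c_1^2(S)
  \geq\lVert M\rVert .
\]
This is \eqref{eq:main}. The second assertion follows because
\(\Sc_g\geq-\lambda^2\) means \(\Sc_g^-\leq\lambda^2\).
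\end{proof}

\begin{remark}
Bidisk quotients show that the best constant in \eqref{eq:main} is at least
\(3/(32\pi^2)\) (see \cite[Section~3.2]{MZZ}). Theorem~\ref{thm:main} places it
in the interval \([3/(32\pi^2),1]\). We do not determine its value.
\end{remark}

\end{document}
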